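\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\Miss}{\mathrm{Miss}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\zZ}{\mathbb{Z}}
\newcommand{\zC}{\mathbb{C}}

\title{The least dimension of a satisfiability gap}
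\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Some unsatisfiable instances of the Constraint Satisfaction Problem (CSP) can be satisfied by linear operators. For linear equations modulo two this first happens in dimension four, and for linear equations modulo five in dimension five. By a theorem of Bulatov and \v{Z}ivn\'y and recent work on linear equations, a constraint language has such a satisfiability gap in some finite dimension exactly when it does not have bounded width.

We determine the least dimension of a gap for \emph{every} constraint language on a finite domain. It is the least $n\ge3$ such that the language has no weak near-unanimity polymorphism of arity $n$. The main step is a fixed point theorem for finite groups acting on finite algebras, applied to a finite cover of the instance. We also find the best possible bounds on the whole set of gap dimensions in terms of the arities of these polymorphisms. Finally, we show that gaps between finite- and infinite-dimensional satisfiability behave differently: an NP-hard language need not have one, and it is undecidable whether a given language does.
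\end{abstract}

\section{Introduction}

A system of local constraints may have no solution and yet be consistent with quantum mechanics. The size of the quantum system needed for this measures how well the contradiction is hidden. This paper shows that, for a fixed type of constraints, the smallest possible size can be read off from the same identities that govern the complexity of the classical problem.

\paragraph{Constraint Satisfaction Problems}
A constraint language $\Gamma$ is a finite set of relations on a finite domain, and $\CSP(\Gamma)$ asks whether a conjunction of constraints from $\Gamma$ can be satisfied. Its complexity is determined by the polymorphisms of $\Gamma$, the operations that preserve all its relations. An operation $w$ of arity at least three is a \emph{weak near-unanimity} (WNU) operation if
\[
w(y,x,\dots,x)=w(x,y,x,\dots,x)=\dots=w(x,\dots,x,y)
\]
for all $x,y$. If $\Gamma$ has no WNU polymorphism then $\CSP(\Gamma)$ is NP-hard~\cite{BJK05,MM08}, and otherwise it is solvable in polynomial time~\cite{Bul17,Zhu20}. It has \emph{bounded width}, that is, it is solved by local consistency checking, if and only if $\Gamma$ has WNU polymorphisms of all arities~\cite{MM08,BK14}. Between these extremes, the set
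\[
\Miss(\Gamma)=\{n\ge3\mid \Gamma\text{ has no WNU polymorphism of arity }n\}
\]
records which systems of linear equations $\Gamma$ can simulate. For linear equations over $\zZ_m$, for example, it consists of the $n\ge3$ that share a factor with $m$.

\paragraph{Operator Constraint Satisfaction Problems}
An operator assignment gives each variable a normal operator whose eigenvalues are domain elements. Operators are required to commute only when their variables share a constraint. The Kochen--Specker theorem~\cite{KS67} and the Mermin--Peres magic square~\cite{Mer90,Per90} provide unsatisfiable instances with satisfying operator assignments in dimensions three and four. We write
\[
\Gap(\Gamma)=\{n\mid \text{some unsatisfiable instance of $\CSP(\Gamma)$ is satisfiable by operators on }\zC^n\}.
\]
In the terminology of Atserias, Kolaitis, and Severini~\cite{AKS19}, $\Gamma$ has a gap of the \emph{first kind} if $\Gap(\Gamma)\neq\emptyset$. Gaps of the \emph{second kind} separate classical from infinite-dimensional satisfiability, and gaps of the \emph{third kind} separate finite- from infinite-dimensional satisfiability.

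Boolean languages were classified in~\cite{AKS19}. Bulatov and \v{Z}ivn\'y~\cite{BZ} treated all finite domains. They proved that languages of bounded width have no gaps, and that every other language inherits the gaps of the first and second kind of linear equations over some $\zZ_p$. This left open the gaps of the first kind for odd $p$. These were found independently by Ciardo~\cite{Cia26}, by van Dobben de Bruyn, van Dobben de Bruyn, and Zeman~\cite{DDZ26}, and by Frembs~\cite{Fre26}. Hence $\Gap(\Gamma)=\emptyset$ if and only if $\Gamma$ has bounded width.

Less is known about the dimensions. There is never a gap in dimension two, and languages without WNU polymorphisms have gaps in all dimensions $n\ge3$~\cite{Cia24}. Frembs~\cite{Fre26} showed that linear equations over $\zZ_m$ have a gap in dimension $n$ if and only if $n\ge3$ and $\gcd(n,m)>1$. For a general tractable language of unbounded width, we know of no earlier result that excludes any dimension above two.

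\paragraph{Contributions}
Our main result locates the first gap of every language.

\begin{theorem}[Main result]\label{thm:main}
Let $\Gamma$ be a constraint language on a finite domain and let $n\ge1$.
\begin{enumerate}
\item If $n\ge3$ and $\Gamma$ has no WNU polymorphism of arity $n$, then $\Gamma$ has a gap in dimension $n$.
\item If $\Gamma$ has a WNU polymorphism of each arity $k$ with $3\le k\le n$, then $\Gamma$ has no gap in dimension $n$.
\end{enumerate}
In other words, with $\min\emptyset=\infty$,
\begin{equation}\label{eq:sandwich}
\Miss(\Gamma)\ \subseteq\ \Gap(\Gamma)\ \subseteq\ \{n\mid n\ge\min\Miss(\Gamma)\}.
\end{equation}
In particular, the least dimension of a gap equals $\min\Miss(\Gamma)$.
\end{theorem}

Part~(1) follows quickly by combining the results of Frembs and of Kochen and Specker with a lemma of Zhuk and standard reductions. The substance is in part~(2). For languages of bounded width it applies to all $n$ and gives a new proof that they have no gap of the first kind. The arguments of~\cite{BZ,Cia24} for that case rely on a consistency or semidefinite programming algorithm that solves $\CSP(\Gamma)$. These algorithms fail as soon as $\Gamma$ simulates linear equations modulo any prime, however large.

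The least dimension can also be expressed through these primes. The precise meaning of ``simulates'' is given in Section~\ref{sec:prelim}.

\begin{corollary}\label{cor:primes}
Let $\Gamma$ be a language of unbounded width on a $d$-element domain. If $\Gamma$ has no WNU polymorphism, its least gap dimension is $3$. Otherwise, let $\Pi$ be the set of primes $p$ such that $\Gamma$ simulates linear equations over $\zZ_p$. The least gap dimension is then $3$ if $3\in\Pi$, it is $4$ if $2\in\Pi$ and $3\notin\Pi$, and it is $\min\Pi$ in the remaining case. In particular, it is computable from $\Gamma$ and is at most $\max(4,d)$.
\end{corollary}

It is natural to guess that $\Gap(\Gamma)=\Miss(\Gamma)$ always holds, as it does in all the cases known before. This is false. When $\Miss(\Gamma)$ is empty or contains all $n\ge3$, the two bounds in~\eqref{eq:sandwich} coincide. In every other case it has the form below, and both bounds are attained.

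\begin{theorem}\label{thm:tight}
Let $m\ge2$ and $M=\{n\ge3\mid\gcd(n,m)>1\}$. There are tractable languages $\Gamma$ and $\Lambda$ with $\Miss(\Gamma)=\Miss(\Lambda)=M$ such that
\[
\Gap(\Gamma)=M\qquad\text{and}\qquad\Gap(\Lambda)=\{n\mid n\ge\min M\}.
\]
\end{theorem}

Here $\Gamma$ is the language of linear equations over $\zZ_m$, so the first equality is Frembs's theorem. The language $\Lambda$ is new.

Our last result concerns gaps of the third kind. The informal statement of the main theorem of~\cite{BZ} asserts such a gap for every NP-hard language and for every language that simulates linear equations over $\zZ_2$. The formal statements there establish it after the full binary relation is added to the language. We show that this addition cannot be omitted, and that without it there is no effective classification.

\begin{theorem}\label{thm:third}
\begin{enumerate}
\item There is a language whose CSP is NP-hard and has no gap of the third kind. There is also a tractable language that simulates linear equations over $\zZ_2$ and has no gap of the third kind.
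\item It is undecidable whether a given constraint language has a gap of the third kind.
\end{enumerate}
\end{theorem}

Two questions remain open. We do not determine which dimensions between the two bounds in~\eqref{eq:sandwich} occur for an individual language; by Theorem~\ref{thm:tight}, this depends on more than $\Miss(\Gamma)$. We also do not give a structural description of the languages without a gap of the third kind.

\paragraph{Related work}
The examples of Ciardo~\cite{Cia26} and some of those of Frembs~\cite{Fre26} build on the group-valued measures of Harding, Jager, and Smith~\cite{HJS05}. The role of the full binary relation is to force operators to commute. Gadgets with this effect, and the undecidability of operator CSPs, are studied in~\cite{CJM25,Cul26}. Theorem~\ref{thm:third}\,(2) is of a different type, since its input is the language.

The algebraic part of our proof follows the pattern of Barto and Kozik~\cite{BK14} and Zhuk~\cite{Zhu20,Zhu21}, in which an algebra is repeatedly replaced with an absorbing subalgebra or a congruence class. Pointing operations, the use of an extremal absorbing subuniverse, and the kind of path consistency that we extract from an operator assignment go back to~\cite{BK14}. Reductions that respect a group of symmetries appear in the existence proofs for WNU and other symmetric terms~\cite{MM08,Zhu21,Zhu24}. The connection between absorption and solvability is from~\cite{BKS15}. Symmetric polymorphisms were related to linear programming in~\cite{KOTYZ12} and to fixed points of automorphisms in~\cite{CK16}. The language $\Lambda$ switches equations on and off in the spirit of the disjunctive constructions of Lichter and Pago~\cite{LP25}.

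\paragraph{Paper structure}
Section~\ref{sec:prelim} collects the algebraic background, Section~\ref{sec:operator} defines operator CSPs, and Section~\ref{sec:overview} outlines the proofs. The fixed point theorem is proved in Section~\ref{sec:fixed} and applied in Section~\ref{sec:nogap} to obtain Theorem~\ref{thm:main}\,(2). Section~\ref{sec:gap} proves Theorem~\ref{thm:main}\,(1) and Theorem~\ref{thm:tight}, and Section~\ref{sec:third} proves Theorem~\ref{thm:third}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{CSPs}
We write $[n]=\{1,\dots,n\}$. An instance $\cP=(V,D,\cC)$ has finite sets of variables $V$, values $D$, and constraints $\cC$. A constraint $c=\langle(v_1,\dots,v_r),R\rangle$ consists of a scope and a relation $R\subseteq D^r$. A solution is a map $V\to D$ that sends every scope into its relation.

A language is a \emph{core} if all its unary polymorphisms are automorphisms. Every language $\Gamma$ has a unary polymorphism $\varrho=\varrho\circ\varrho$ whose image is a core, denoted by $\mathrm{core}(\Gamma)$. We let $\bA_\Gamma$ be the algebra on the domain of $\mathrm{core}(\Gamma)$ whose operations are the idempotent polymorphisms of $\mathrm{core}(\Gamma)$. The language $\Gamma$ has a WNU polymorphism of arity $k$ if and only if $\bA_\Gamma$ has a WNU term operation of arity $k$. For one direction, compose with $\varrho$ and with the inverse of the automorphism $x\mapsto\varrho(w(x,\dots,x))$. For the other, apply $\varrho$ to the arguments.

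\paragraph{Algebras}
All algebras are finite and idempotent, so every class of a congruence is a subuniverse. The total congruence is denoted by $1$, and $\HS(\bA)$ is the class of quotients of subalgebras of $\bA$. A \emph{polynomial} is a term operation with some arguments fixed to constants. Polynomials preserve congruences. Two congruences are \emph{independent} if every class of one meets every class of the other.

An algebra is \emph{affine} if it carries an Abelian group structure such that $x-y+z$ is a term operation and every term operation has the form $\sum_i r_i(x_i)$, where the $r_i$ are endomorphisms with sum the identity. Any element can be chosen as the zero. Powers, nonempty subalgebras, and quotients of affine algebras are affine. An affine algebra is \emph{$p$-affine} if its group is $\zZ_p^s$ for a prime $p$ and some $s\ge1$. We say that $\Gamma$ \emph{simulates linear equations over $\zZ_p$} if $\HS(\bA_\Gamma)$ contains a $p$-affine algebra. In a WNU term of an affine algebra all the $r_i$ are equal, and therefore
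\begin{equation}\label{eq:affine-wnu}
\text{a $p$-affine algebra has no WNU term of arity divisible by $p$.}
\end{equation}
We use the following classical criterion~\cite[Chapter~5]{FM87}. An algebra is affine if it has a term $m$ with $m(x,x,y)=m(y,x,x)=y$ and satisfies the \emph{term condition}: for all terms $\tau$, elements $a,b$, and tuples $\bc,\bd$, the equality $\tau(b,\bc)=\tau(b,\bd)$ implies $\tau(a,\bc)=\tau(a,\bd)$.

An algebra with at least two elements is \emph{polynomially complete} (PC) if every operation on its universe is a polynomial. A PC algebra is simple. It is not affine, because a majority operation on a nontrivial group is not an affine map.

\paragraph{Absorption}
In this paper absorption always means \emph{ternary} absorption. A subuniverse $B$ of $\bW$ is \emph{absorbing} if there is a ternary term $t$ such that $t(x,y,z)\in B$ whenever at least two of $x,y,z$ are in $B$. Images and preimages of absorbing subuniverses under surjective homomorphisms are absorbing. A subuniverse is \emph{nontrivial} if it is nonempty and proper, and an algebra is \emph{absorption-free} if it has no nontrivial absorbing subuniverse.

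Quotients of absorption-free algebras are absorption-free. So is a product $\bA\times\bB$ of two such algebras: a nonempty absorbing subuniverse projects onto $A$, and each of its fibres is absorbing in $\bB$. Affine algebras are absorption-free too. Indeed, choose the zero in a nonempty absorbing subuniverse $B$. Then $B$ is a subgroup, and $x=t(x,0,0)+t(0,x,0)+t(0,0,x)\in B$ for every $x$.

We rely on three known theorems. The first combines Theorem~3.3 and Lemma~3.4 of~\cite{Zhu21} with the fact, also proved there, that central subuniverses are ternary absorbing. The second is the absorption theorem of Barto and Kozik~\cite{BK12} in the ternary form that follows from Zhuk's work. It is usually stated for linked subdirect relations.

\begin{theorem}[\cite{Zhu21}]\label{thm:types}
An algebra with a WNU term and at least two elements has a nontrivial absorbing subuniverse, or a $p$-affine quotient for some prime $p$, or a PC quotient.
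\end{theorem}

\begin{theorem}[{\cite[Section~3]{BBBKZ24}}]\label{thm:absorption}
Let $\bW$ have a WNU term and let $\theta,\psi$ be congruences with $\theta\vee\psi=1$. If $\bW/\theta$ and $\bW/\psi$ are absorption-free, then $\theta$ and $\psi$ are independent.
\end{theorem}

\begin{theorem}[{\cite[Lemma~4.5]{Zhu21}}]\label{thm:nownu}
If $\bA$ has no WNU term of arity $n\ge3$, then $\HS(\bA)$ contains either an algebra with at least two elements whose operations are all projections, or a $p$-affine algebra with $p\mid n$.
\end{theorem}

By Theorem~\ref{thm:nownu} and~\eqref{eq:affine-wnu}, if $\Gamma$ has some WNU polymorphism then $\Miss(\Gamma)$ consists of the $n\ge3$ divisible by a prime $p$ such that $\Gamma$ simulates linear equations over $\zZ_p$. Such primes are at most $|D|$. Thus Corollary~\ref{cor:primes} follows from Theorem~\ref{thm:main}.

\paragraph{Covers}
The \emph{incidence graph} $Y$ of $\cP$ is the bipartite multigraph on $V\cup\cC$ with one edge from $c$ to $v_i$ for every position $i$ of every constraint $c$. A finite covering graph $Y'\to Y$ is the incidence graph of an instance $\cP'$, in which a node above $c$ carries the relation of $c$. Solutions of $\cP$ lift to solutions of $\cP'$. If $Y$ is connected, a normal subgroup $N$ of finite index in $\pi_1(Y)$ determines a connected cover with deck group $G=\pi_1(Y)/N$. The group $G$ is transitive on every fibre and acts on the solutions of $\cP'$. A solution fixed by $G$ descends to a solution of $\cP$.

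\section{Operator CSP}\label{sec:operator}

All Hilbert spaces are nonzero. In~\cite{BZ} the domain is identified with the $d$-th roots of unity and variables are assigned normal operators $A_v$ with $A_v^d=I$. We work with the spectral projections of these operators, which is equivalent by the spectral theorem. Thus an operator assignment on $\cH$ gives each variable $v$ orthogonal projections $P_v^a$, $a\in D$, with sum $I$. It is \emph{satisfying} if for every constraint $c=\langle(v_1,\dots,v_r),R\rangle$ the projections of $v_1,\dots,v_r$ commute and
\[
P_c^{\ba}:=P_{v_1}^{a_1}\cdots P_{v_r}^{a_r}=0\qquad\text{for all }\ba=(a_1,\dots,a_r)\notin R.
\]
In that case the projections $P_c^\ba$, $\ba\in R$, are pairwise orthogonal with sum $I$, and
\begin{equation}\label{eq:marginal}
P_{v_i}^a=\sum_{\ba\in R,\ a_i=a}P_c^\ba .
\end{equation}
If a satisfying assignment on $\cH$ exists, we say that $\cP$ is \emph{satisfiable on $\cH$}. An instance has a gap of the third kind if it is satisfiable on some Hilbert space but on no finite-dimensional one. A language has such a gap if one of its instances does.

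An operator assignment can be pushed forward along a map $\varphi\colon D\to D'$ by giving the value $b$ the projection $\sum_{\varphi(a)=b}P_v^a$. If $P$ satisfies a constraint with relation $R$, its push-forward satisfies the same constraint with any relation containing $\varphi(R)$. Taking for $\varphi$ the retraction onto the core and the inclusion of the core shows that $\Gap(\Gamma)=\Gap(\mathrm{core}(\Gamma))$.

Our gap instances are built from the following two.

\begin{theorem}[\cite{KS67}]\label{thm:ks}
For every $n\ge3$ there is an unsatisfiable instance over $\{0,1\}$ that is satisfiable on $\zC^n$ and whose constraints all say that exactly one of $n$ variables equals $1$.
\end{theorem}

\begin{theorem}[\cite{Fre26}]\label{thm:frembs}
If $n\ge3$ and $\gcd(n,m)>1$, there is an unsatisfiable system of linear equations over $\zZ_m$ that is satisfiable on $\zC^n$.
\end{theorem}

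\section{Overview of results and techniques}\label{sec:overview}

\paragraph{Low dimension}
A satisfying assignment on $\zC^n$ gives each variable a multiset of $n$ eigenvalues and each constraint a multiset of $n$ satisfying tuples. A symmetric polymorphism of arity $n$ turns these multisets into a solution. This explains why linear equations modulo $p$ have no gap below dimension $p$. In general such a polymorphism is not available: already \textsc{2-SAT} has none of even arity. An unsatisfiable instance may also have consistent multisets, as an odd cycle does for \textsc{2-Colouring}. So we must use both the small number of eigenvalues and the geometry of the eigenspaces, for languages in which linear and nonlinear constraints are interleaved in an arbitrary way.

We encode the first ingredient in a group. The multisets give $n$ solutions on a finite cover of the instance whose deck group is a subgroup of $S_n$. The second ingredient says that along any path from one copy of a variable to another, these solutions can be exchanged, at places where they agree, so as to end with the initial value. To realise each exchange by an actual solution we pass to the mod~$2$ homology cover. The order of the new deck group $G$ still has no prime factor above $n$.

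It remains to find a $G$-invariant solution. We shrink a $G$-invariant algebra of solutions in steps, following the three cases of Theorem~\ref{thm:types}. An affine quotient has a fixed point by averaging, as its characteristic exceeds $n$. In the other two cases the exchanges supply a link between every solution and its translates, and this allows an invariant choice. The difficulty is that averaging can destroy these links. We show that it destroys them only up to affine algebras, which the other two cases cannot detect.

\paragraph{Gaps}
If a WNU polymorphism of arity $n$ is missing, Theorem~\ref{thm:nownu} lets us transfer one of the instances of Theorems~\ref{thm:ks} and~\ref{thm:frembs} without changing the Hilbert space. For Theorem~\ref{thm:tight} we place a copy of a small gap instance on every coordinate subspace of the right dimension. A system of control equations switches the copies on and off. Classically some copy must be on, while an operator assignment switches each copy on only inside its own subspace.

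\paragraph{Gaps of the third kind}
We turn a single instance into a language by giving each of its variables a private copy of the domain. One satisfying operator assignment for that instance then serves all operator-satisfiable instances of the language.

\section{Fixed points of coprime actions}\label{sec:fixed}

Throughout this section $\bA$ is an algebra with a WNU term, and all algebras belong to the variety generated by $\bA$. Let a finite group $G$ act on a finite set $U$. Then $G$ acts on $\bA^U$ by automorphisms, via $(gs)(gu)=s(u)$. We write $\theta_u$ for the kernel of the projection $s\mapsto s(u)$ on any subalgebra of $\bA^U$, so that $g\theta_u=\theta_{gu}$. For $\bW\le\bA^U$ and $u,v\in U$, let
\[
\lambda^W_{uv}=\theta_u\vee\theta_v,\qquad\text{the join being taken in $\bW$.}
\]
Two elements are related by $\lambda^W_{uv}$ if they are connected by a sequence in $W$ whose consecutive members agree at $u$ or at $v$. This relation can become finer when we pass to a subalgebra.

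\begin{theorem}\label{thm:fixed}
Let $\bX\le\bA^U$ be nonempty and $G$-invariant. Suppose that
\begin{itemize}
\item[(F1)] the variety generated by $\bA$ contains no $p$-affine algebra with $p$ dividing $|G|$, and
\item[(F2)] $(s,gs)\in\lambda^X_{u,gu}$ for all $s\in X$, $u\in U$, and $g\in G$.
\end{itemize}
Then $X$ contains an element fixed by $G$.
\end{theorem}

\subsection{Polynomially complete quotients}

In this subsection $\bS$ is an absorption-free PC algebra. Statements of the following kind are standard in~\cite{BK14,Zhu20}. We prove the versions that we need.

\begin{lemma}\label{lem:product}
Let $\psi_1,\dots,\psi_k$ be distinct congruences of $\bW$ with $\bW/\psi_i\cong\bS$. Then the natural map $\bW\to\prod_i\bW/\psi_i$ is onto.
\end{lemma}

\begin{proof}
We use induction on $k\geq 2$. Let $\varphi=\psi_1\wedge\dots\wedge\psi_{k-1}$, so that $\bW/\varphi\cong\bS^{k-1}$ is absorption-free. A majority polynomial of $\bS$, applied coordinatewise, is a majority polynomial of $\bS^{k-1}$. Hence the congruences above $\varphi$ form a distributive lattice. If $\varphi\le\psi_k$, then
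\[
\psi_k=\psi_k\vee\varphi=\bigwedge_{i<k}(\psi_k\vee\psi_i)=1,
\]
since the $\psi_i$ are distinct maximal congruences. This is impossible. Therefore $\varphi\vee\psi_k=1$, and Theorem~\ref{thm:absorption} applies.
\end{proof}

\begin{lemma}\label{lem:links}
Let $\psi,\theta,\theta'$ be congruences of $\bW$ such that $\bW/\psi\cong\bS$ and $\theta$ is independent of $\psi$. Then for every class $B$ of $\psi$,
\[
(\theta\vee\theta')|_B=\theta|_B\vee\theta'|_B.
\]
\end{lemma}

\begin{proof}
Identify $\bW/\psi$ with $\bS$. Let $\bc=(c_1,\dots,c_N)$ list every element of $S$ three times, and let $T$ be the set of tuples that differ from $\bc$ in at most one position. Evaluation at any $\bt\in T$ maps the algebra of $N$-ary term operations of $\bS$ onto $\bS$. If the evaluations at $\bt,\bt'\in T$ have the same kernel, then a permutation of $S$ sends $t_j$ to $t_j'$ for all $j$. Every element of $S$ occurs in a position where $\bt$ and $\bt'$ agree, so the permutation is the identity and $\bt=\bt'$. By Lemma~\ref{lem:product}, there is a term $f$ that takes the value $B$ on all of $T$.

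Let $\lambda=\theta|_B\vee\theta'|_B$. For $a\in W$, the $\theta$-class of $a$ meets $B$ in a nonempty subset of a single $\lambda$-class, which we call $[a]$. Clearly $a\mathrel\theta b$ implies $[a]=[b]$. It suffices to show that $a\mathrel{\theta'}b$ also implies $[a]=[b]$. By independence, choose $a_j\mathrel\theta a$ and $b_j\mathrel\theta b$ in the $\psi$-class $c_j$, and put
\[
x_j=f(b_1,\dots,b_{j-1},a,a_{j+1},\dots,a_N),\qquad
y_j=f(b_1,\dots,b_{j-1},b,a_{j+1},\dots,a_N).
\]
All these elements lie in $B$. We have $x_j\mathrel{\theta'}y_j$ and $y_j\mathrel\theta x_{j+1}$. By idempotence, $x_1\mathrel\theta a$ and $y_N\mathrel\theta b$. Hence $[a]=[b]$.
\end{proof}

\begin{lemma}\label{lem:independent}
In the setting of Lemma~\ref{lem:product}, let $\theta$ be a congruence such that $\bW/\theta$ is absorption-free and $\theta\not\le\psi_i$ for all $i$. Then $\bW\to\bW/\theta\times\prod_i\bW/\psi_i$ is onto.
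\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $\varphi=\psi_1\wedge\dots\wedge\psi_{k-1}$, with $\varphi=1$ if $k=1$. Then $\bW/(\theta\wedge\varphi)\cong\bW/\theta\times\bW/\varphi$ is absorption-free. If $\theta\wedge\varphi\not\le\psi_k$, we are done by Theorem~\ref{thm:absorption}.

Otherwise we factor by $\theta\wedge\varphi$ and assume that $\bW=\bW/\theta\times\bW/\varphi$. Both $\theta$ and $\varphi$ are independent of $\psi_k$, by Theorem~\ref{thm:absorption} and Lemma~\ref{lem:product}, respectively. So a class $B$ of $\psi_k$ projects onto both factors. By Lemma~\ref{lem:links}, the join of $\theta|_B$ and $\varphi|_B$ is total on $B$. Theorem~\ref{thm:absorption}, applied to the algebra on $B$, gives $B=W$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fixed}}

Call a nonempty $G$-invariant subalgebra $\bW\le\bX$ \emph{good} if for all $u,v\in U$ there are congruences
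\begin{equation}\label{eq:chain}
\lambda^W_{uv}=\beta_0\le\beta_1\le\dots\le\beta_\ell=\lambda^X_{uv}|_W
\end{equation}
of $\bW$ such that $K/\beta_i$ is affine for every $i<\ell$ and every class $K$ of $\beta_{i+1}$. The algebra $\bX$ is good, with $\ell=0$. The next lemma is the only place where (F2) is used.

\begin{lemma}\label{lem:use}
Let $\bW$ be good, $u\in U$, and $g\in G$.
\begin{enumerate}
\item If an absorbing subuniverse $B$ of $\bW$ is a union of classes of $\lambda^W_{u,gu}$, then $gB=B$.
\item If $\bW/\theta_u$ is absorption-free, $\psi\ge\lambda^W_{u,gu}$, and $\bW/\psi$ is PC, then $g$ maps every class of $\psi$ to itself.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the chain~\eqref{eq:chain} for $v=gu$. By (F2), we have $(s,gs)\in\beta_\ell$ for all $s\in W$. So it suffices to show that $B$ is a union of $\beta_\ell$-classes and that $\beta_\ell\le\psi$. In both cases we move up the chain.

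(1) Suppose that $B$ is a union of $\beta_i$-classes and meets a class $K$ of $\beta_{i+1}$. Then $(B\cap K)/\beta_i$ is a nonempty absorbing subuniverse of the affine algebra $K/\beta_i$. Hence $K\subseteq B$.

(2) Suppose that $\beta_i\le\psi$ and $\beta_{i+1}\not\le\psi$. Then $\beta_{i+1}\vee\psi=1$. Both congruences lie above $\theta_u$, so their quotients are absorption-free. By Theorem~\ref{thm:absorption}, a class $K$ of $\beta_{i+1}$ meets every class of $\psi$. Thus $\bW/\psi$ is a homomorphic image of the affine algebra $K/\beta_i$, which is impossible for a PC algebra.
\end{proof}

We show that every good $\bW$ with $|W|>1$ has a good proper subalgebra $\bW'$. A minimal good subalgebra then has one element, which is the required fixed point.

Two observations will be used. First, a nonempty $G$-invariant $\bW'\le\bW$ is good provided that, for all $u,v\in U$,
\begin{equation}\label{eq:step}
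K/\lambda^{W'}_{uv}\text{ is affine for every class $K$ of }\lambda^W_{uv}|_{W'}.
\end{equation}
Indeed, restrict~\eqref{eq:chain} to $W'$ and add $\lambda^{W'}_{uv}$ at the bottom. In particular, it is enough that $\lambda^W_{uv}|_{W'}=\lambda^{W'}_{uv}$. Second, a unary polynomial $q$ of $\bW$ preserves $\theta_u$ and $\theta_v$, and therefore
\begin{equation}\label{eq:transport}
\text{if $q(W)\subseteq W'$ and $(a,b)\in\lambda^W_{uv}$, then $(q(a),q(b))\in\lambda^{W'}_{uv}$.}
\end{equation}
Since $|W|>1$, some $\bW/\theta_u$ has at least two elements. By Theorem~\ref{thm:types}, one of the following cases applies.

\medskip
\noindent\textbf{Case 1 (Absorption).} Some $\bW/\theta_u$ is not absorption-free.

\smallskip
Among all pairs $(u,B)$ such that $B$ is a nontrivial absorbing subuniverse of $\bW$ and a union of $\theta_u$-classes, choose one with $|B|$ largest. We claim that $B\cap gB\neq\emptyset$ for all $g\in G$. Suppose that $B\cap gB=\emptyset$, and let $B'$ be the union of the $\theta_{gu}$-classes that meet $B$. Then $B'$ is an absorbing subuniverse. It is disjoint from $gB$, because $gB$ is a union of $\theta_{gu}$-classes. So $B'$ is nontrivial, and $B'=B$ by maximality. Thus $B$ is a union of classes of $\lambda^W_{u,gu}$, and Lemma~\ref{lem:use}\,(1) gives $gB=B$, a contradiction.

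It follows that any two translates of $B$ intersect. As $G$ acts by automorphisms, all translates are absorbing with respect to the same term $t$. Consequently any $k\ge3$ translates $B_1,\dots,B_k$ intersect: by induction choose $x_i\in\bigcap_{j\ne i}B_j$ for $i=1,2,3$, and take $t(x_1,x_2,x_3)$. So $W'=\bigcap_{g}gB$ is a nontrivial $G$-invariant subuniverse, absorbing with respect to $t$.

Let $u,v$ now be arbitrary, and let $a,b\in W'$ be related by $\lambda^W_{uv}$. The polynomials $t(x,a,a)$, $t(b,x,a)$, and $t(b,b,x)$ map $W$ into $W'$. By~\eqref{eq:transport}, consecutive members of the sequence $a$, $t(b,a,a)$, $t(b,b,a)$, $b$ are related by $\lambda^{W'}_{uv}$. Hence $\lambda^W_{uv}|_{W'}=\lambda^{W'}_{uv}$, and $\bW'$ is good.

\medskip
\noindent\textbf{Case 2 (Affine quotients).} For some congruence $\psi$, the algebra $\bW/\psi$ is $p$-affine.

\smallskip
Let $\alpha=\bigwedge_g g\psi$. The algebra $\bW/\alpha$ embeds into a power of $\bW/\psi$, so it is $p$-affine. Let $m$ be a term that acts on it as $x-y+z$. The group $G$ acts on $\bW/\alpha$ by automorphisms. These preserve $m$ and so are affine maps. By (F1), $p$ does not divide $|G|$, and the average $|G|^{-1}\sum_g gx$ of any orbit is a fixed point. Let $W'$ be the corresponding class of $\alpha$. It is a nontrivial $G$-invariant subuniverse.

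We verify~\eqref{eq:step}. Let $K$ be a class of $\lambda^W_{uv}|_{W'}$, and write $\equiv$ for $\lambda^{W'}_{uv}$. For $c\in K$, the polynomials $m(x,x,c)$ and $m(c,x,x)$ map $W$ into $W'$. By~\eqref{eq:transport},
\begin{equation}\label{eq:maltsev}
m(b,b,c)\equiv c\equiv m(c,b,b)\qquad\text{for all }b,c\in K.
\end{equation}
Next, let $\tau$ be a term, let $a,b\in K$, and let $\bc,\bd$ be tuples over $K$ with $\tau(b,\bc)\equiv\tau(b,\bd)$. Since $\bc$ and $\bd$ agree modulo $\alpha$, the polynomial
\[
q(x)=m\bigl(\tau(x,\bc),\,\tau(x,\bd),\,\tau(a,\bd)\bigr)
\]
maps $W$ into $W'$. By~\eqref{eq:maltsev} and~\eqref{eq:transport}, we obtain $\tau(a,\bc)\equiv q(a)\equiv q(b)\equiv\tau(a,\bd)$. So $K/{\equiv}$ satisfies the term condition. Together with~\eqref{eq:maltsev}, this shows that it is affine. Hence $\bW'$ is good.

\medskip
\noindent\textbf{Case 3 (PC quotients).} Every $\bW/\theta_u$ is absorption-free, and $\bS=\bW/\psi$ is PC for some $u_0\in U$ and some $\psi\ge\theta_{u_0}$.

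\smallskip
The algebra $\bS$ is absorption-free. If $g\psi=\psi$, then $\psi\ge\theta_{gu_0}$, and so $\psi\ge\lambda^W_{u_0,gu_0}$. By Lemma~\ref{lem:use}\,(2), such a $g$ maps every class of $\psi$ to itself. Fix a class $B$ of $\psi$. We have shown that $gB$ depends only on $g\psi$. Let $\psi_1,\dots,\psi_k$ be the distinct translates of $\psi$, and let $B_1,\dots,B_k$ be the corresponding translates of $B$. Then $W'=B_1\cap\dots\cap B_k$ is a proper $G$-invariant subuniverse, and it is nonempty by Lemma~\ref{lem:product}.

Put $W_0=W$ and $W_j=W_{j-1}\cap B_j$. To prove that $\bW'$ is good, it suffices to show that
\[
\lambda^{W_{j-1}}_{uv}|_{W_j}=\lambda^{W_j}_{uv}
\]
for all $u,v$, and $j$. If $\theta_u\le\psi_j$ and $\theta_v\le\psi_j$, this holds because a connecting sequence cannot leave $B_j$. Otherwise, say $\theta_u\not\le\psi_j$. Let $a\in W_{j-1}$ and let $C$ be any class of $\psi_j$. Apply Lemma~\ref{lem:independent} to $\theta_u$ and those $\psi_i$ that are not above it. This gives $a'\in C$ with $a'\mathrel{\theta_u}a$ and $a'\mathrel{\psi_i}a$ for all such $i\ne j$. For the remaining $i$, the relation $a'\mathrel{\psi_i}a$ follows from $\theta_u\le\psi_i$. Hence $a'\in W_{j-1}$. So on $\bW_{j-1}$ the congruence $\psi_j$ has quotient $\bS$ and is independent of $\theta_u$. Lemma~\ref{lem:links} gives the desired equality.

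\medskip
This completes the proof of Theorem~\ref{thm:fixed}.\qed

\section{Low dimension and no gaps}\label{sec:nogap}

In this section we prove Theorem~\ref{thm:main}\,(2). Dimensions up to three can be handled directly.

\begin{lemma}\label{lem:small}
The language $\Gamma$ has no gap in dimension $n$ in each of the following cases: $n\le2$; $n=3$ and $\Gamma$ has a ternary WNU polymorphism; $\Gamma$ has an $n$-ary polymorphism that is invariant under all permutations of its arguments.
\end{lemma}

\begin{proof}
Let $w$ be the first projection of arity $n$ if $n\le2$, and the given polymorphism otherwise. In each case, the value of $w$ on a tuple with a repeated entry does not depend on the order of the entries. Fix a linear order on the lines of $\zC^n$.

Given a satisfying assignment $P$ on $\zC^n$ and a variable $v$, list each value $a$ as many times as the rank of $P_v^a$. If the $n$ values are distinct, order them as their eigenlines are ordered. Assign to $v$ the value of $w$ on this list. For a constraint with relation $R$, choose a common orthonormal eigenbasis of its projections and sort it by the order on lines. The basis vectors determine tuples $\ba_1,\dots,\ba_n\in R$. The scope is assigned $w(\ba_1,\dots,\ba_n)$, which belongs to $R$.
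\end{proof}

From now on let $n\ge4$, and let $\Gamma$ have WNU polymorphisms of all arities from $3$ to $n$. We may assume that $\Gamma$ is a core, and we put $\bA=\bA_\Gamma$. Every prime $p\le n$ divides one of these arities. By~\eqref{eq:affine-wnu}, the variety generated by $\bA$ contains no $p$-affine algebra with $p\le n$.

Let $\cP$ be an instance of $\CSP(\Gamma)$ with a satisfying assignment $P$ on $\zC^n$. We must find a solution of $\cP$. We may assume that $\cP$ has at least one constraint and that its incidence graph $Y$ is connected.

\medskip
\noindent\textbf{Step 1 (A cover with $n$ solutions).}
For each variable $v$, choose a list $\ell_v(1),\dots,\ell_v(n)$ in which every value $a$ occurs $\operatorname{rank}P_v^a$ times. For each constraint $c$, choose a list $\ell_c$ in which every tuple $\ba$ occurs $\operatorname{rank}P_c^\ba$ times. Let $e$ be the edge for position $i$ of $c$, and let $v$ be the variable in that position. By~\eqref{eq:marginal}, there is $h_e\in S_n$ such that the $i$-th entry of $\ell_c(j)$ is $\ell_v(h_e(j))$ for all $j$. Joining $(c,j)$ to $(v,h_e(j))$ defines an $n$-sheeted cover $Y_0$ of $Y$, on which $(v,j)\mapsto\ell_v(j)$ is a solution.

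Let $N\trianglelefteq\pi_1(Y)$ be the kernel of the monodromy action on a fibre of $Y_0$, and let $Y_1$ be the connected cover determined by $N$. The index of $N$ divides $n!$. The pullback of $Y_0$ to $Y_1$ consists of $n$ disjoint copies of $Y_1$. We thus obtain solutions $s_1,\dots,s_n$ on $Y_1$ with the following property:
\begin{itemize}
\item[$(*)$] At a node above a constraint $c$, the tuples assigned to the scope by $s_1,\dots,s_n$ are exactly the $\ba$ with $P_c^\ba\ne0$. At a node above a variable $v$, their values are exactly the $a$ with $P_v^a\ne0$.
\end{itemize}
For $J\subseteq[n]$ and a variable node $y$ of $Y_1$, write $s_J(y)=\{s_j(y)\mid j\in J\}$. Call $J$ \emph{closed at $y$} if $s_j(y)\in s_J(y)$ implies $j\in J$.

\begin{lemma}\label{lem:path}
Let $y_0,\dots,y_k$ be the variable nodes of a path in $Y_1$, in order, where $y_0$ and $y_k$ lie above the same variable. If $J$ is closed at every $y_i$, then $s_J(y_0)=s_J(y_k)$.
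\end{lemma}

\begin{proof}
Let $y_i$ lie above $v_i$, and let $Q_i=\sum_{a\in s_J(y_i)}P_{v_i}^a$. Consider the constraint node between $y_{i-1}$ and $y_i$, lying above $c$. By $(*)$, \eqref{eq:marginal}, and closedness, each of $Q_{i-1}$ and $Q_i$ is the sum of $P_c^\ba$ over the set of tuples $\ba$ that the solutions $s_j$, $j\in J$, assign to the scope of this node. Hence $Q_0=Q_k$. Both are sums of nonzero projections of the variable $v_0=v_k$, so the two sets of values coincide.
\end{proof}

\noindent\textbf{Step 2 (A cover on which solutions can be exchanged).}
Let $N'$ be the kernel of the map $N\cong\pi_1(Y_1)\to H_1(Y_1;\zZ_2)$. It is generated by the squares of elements of $N$, so it is normal in $\pi_1(Y)$. Let $Y_2$ be the corresponding cover, with deck group $G=\pi_1(Y)/N'$. The order of $G$ is a power of two times a divisor of $n!$. Hence (F1) holds.

Denote the image in $Y_1$ of a node $x$ of $Y_2$ by $\bar x$. For nodes $x,x'$ of $Y_2$, take a walk from $x$ to $x'$, and let $E(x,x')$ be the set of edges of $Y_1$ that its image traverses an odd number of times. By the choice of $N'$, this set does not depend on the walk. If $\bar x\ne\bar x'$, these are the only two nodes of odd degree in $E(x,x')$. So $E(x,x')$ always contains a path from $\bar x$ to $\bar x'$, of length zero when $\bar x=\bar x'$.

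Let $U$ be the set of variable nodes of $Y_2$. Let $\Sigma\subseteq A^U$ be the set of solutions $s$ on $Y_2$ such that $P_v^{s(u)}\ne0$ whenever $u$ lies above $v$. This set is $G$-invariant. It contains the lifts of $s_1,\dots,s_n$, which we denote by the same symbols. Let $\bX$ be the subalgebra of $\bA^U$ generated by $\Sigma$. Then $X$ is $G$-invariant and consists of solutions.

\begin{lemma}\label{lem:F2}
The algebra $\bX$ satisfies (F2).
\end{lemma}

\begin{proof}
Fix $u\in U$ and $g\in G$, and put $u'=gu$ and $\lambda=\lambda^X_{uu'}$. Write $j\sim j'$ if $(s_j,s_{j'})\in\lambda$. Let $\bar u=y_0,\dots,y_k=\bar u'$ be the variable nodes of a path contained in $E(u,u')$.

We claim that $s_j(y_i)=s_{j'}(y_i)$ implies $j\sim j'$. For $i=0$ this holds because $\theta_u\le\lambda$. For $i>0$, let $e$ be an edge of the path incident with $y_i$. Give a node $x$ of $Y_2$ the index $j$ if $e\notin E(u,x)$, and the index $j'$ otherwise. Define $s(x)$, for $x\in U$, to be $s_j(\bar x)$ or $s_{j'}(\bar x)$ according to the index of $x$. A constraint node and an adjacent variable node have the same index unless the edge between them lies above $e$. In that case the variable node lies above $y_i$, where $s_j$ and $s_{j'}$ agree. So on every scope $s$ agrees with $s_j$ or with $s_{j'}$, and hence $s\in\Sigma$. Moreover, $s(u)=s_j(u)$ and $s(u')=s_{j'}(u')$, since $e\in E(u,u')$. Thus $s_j\mathrel{\theta_u}s\mathrel{\theta_{u'}}s_{j'}$, which proves the claim.

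By the claim, every class $J$ of $\sim$ is closed at every $y_i$. Lemma~\ref{lem:path} gives $s_J(\bar u)=s_J(\bar u')$. Now let $s\in\Sigma$. By $(*)$, there is $j$ with $s_j(u)=s(u)$. We have just seen that there is then $j'\sim j$ with $s_{j'}(u')=s(u)=(gs)(u')$. Hence
\[
s\mathrel{\theta_u}s_j\mathrel{\lambda}s_{j'}\mathrel{\theta_{u'}}gs.
\]
The set of $s\in X$ with $(s,gs)\in\lambda$ is a subuniverse, because $g$ is an automorphism. It contains $\Sigma$, so it is all of $X$.
\end{proof}

\noindent\textbf{Step 3 (Descent).}
By Theorem~\ref{thm:fixed}, some solution on $Y_2$ is fixed by $G$. It descends to a solution of $\cP$. Together with Lemma~\ref{lem:small}, this proves Theorem~\ref{thm:main}\,(2).\qed

\section{Missing polymorphisms and gaps}\label{sec:gap}

\subsection{Proof of Theorem~\ref{thm:main}\,(1)}

The following lemma says that the reductions of~\cite{BZ} keep the Hilbert space. We include a direct proof.

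\begin{lemma}\label{lem:transfer}
Let $\bB\in\HS(\bA_\Gamma)$, and let $\cQ$ be an unsatisfiable instance over $B$ whose relations are preserved by the operations of $\bB$. If $\cQ$ is satisfiable on $\zC^n$, then $n\in\Gap(\Gamma)$.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ is a core with domain $D$. Write $\bB$ as a quotient of a subalgebra of $\bA_\Gamma$, and replace each relation of $\cQ$ with its full preimage. The new instance is unsatisfiable, and its relations are preserved by the operations of $\bA_\Gamma$. Pushing forward along a section of the quotient map gives it a satisfying assignment $P$ on $\zC^n$.

Introduce a variable $z_a$ for each $a\in D$. Replace each constraint $c=\langle(v_1,\dots,v_r),R\rangle$, where $R=\{\ba_1,\dots,\ba_k\}$, with new variables $y_f$, $f\in D^k$, and with the constraints from $\Gamma$ which state that $f\mapsto y_f$ is a polymorphism. Identify $y_f$ with $v_i$ when $f$ lists the $i$-th entries of $\ba_1,\dots,\ba_k$, and with $z_a$ when $f=(a,\dots,a)$.

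In a solution of the resulting instance, $a\mapsto z_a$ would be an automorphism of $\Gamma$. After composing the solution with its inverse, each map $f\mapsto y_f$ would be an idempotent polymorphism. It would preserve $R$, and so $(v_1,\dots,v_r)$ would be sent into $R$. Hence the instance is unsatisfiable.

For an operator assignment, give the value $a$ of $y_f$ the projection $\sum_{j\colon f_j=a}P_c^{\ba_j}$. By~\eqref{eq:marginal}, this agrees with the projections of $v_i$ and with the scalar assignment $z_a=a$, so it respects the identifications. On the range of $P_c^{\ba_j}$ the variables take the values $y_f=f_j$, and $f\mapsto f_j$ is a polymorphism. Thus all new constraints are satisfied.
\end{proof}

Let $n\in\Miss(\Gamma)$, and let $\bB\in\HS(\bA_\Gamma)$ be given by Theorem~\ref{thm:nownu}. If all operations of $\bB$ are projections, they preserve every relation. We then apply Lemma~\ref{lem:transfer} to the instance of Theorem~\ref{thm:ks}, written on two elements of $B$.

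Otherwise $\bB$ is $p$-affine with $p\mid n$. Take the system over $\zZ_p$ given by Theorem~\ref{thm:frembs}. Fix $0\ne b\in B$, and replace each equation $\sum_ik_ix_i=k$ with the equation $\sum_ik_ix_i=kb$ over $B$. The operations of $\bB$ preserve these relations. The new system is unsatisfiable, since a linear functional sending $b$ to $1$ would turn a solution into one over $\zZ_p$. Pushing forward along $a\mapsto ab$ shows that it is satisfiable on $\zC^n$. Lemma~\ref{lem:transfer} gives $n\in\Gap(\Gamma)$, which completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Proof of Theorem~\ref{thm:tight}}

Let $\Gamma$ consist of the relations $x+y=z$ and $x=1$ over $\zZ_m$. Its polymorphisms are the maps $\sum_ir_ix_i$ with $\sum_ir_i=1$. So it has a WNU polymorphism of arity $k$ exactly when $k$ is invertible modulo $m$, and this polymorphism is then symmetric. Hence $\Miss(\Gamma)=M$, and $\Gap(\Gamma)=M$ by Theorem~\ref{thm:main} and Lemma~\ref{lem:small}.

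Let $\delta=\min M$ and $q=m\delta$. Either $\delta$ is a prime dividing $m$, or $\delta=4$ and $m$ is even. So $q$ and $m$ have the same prime divisors. By Theorem~\ref{thm:frembs}, fix an unsatisfiable system $L$ over $\zZ_m$ that is satisfiable on $\zC^\delta$. The domain of $\Lambda$ is $\zZ_q\times\zZ_m$, and we write its elements as $x=(x',x'')$. The relations of $\Lambda$ are $x'+y'=z'$, $x'=1$, and, for every equation $E$ of $L$ with $r$ variables,
\[
R_E=\bigl\{(z,x_1,\dots,x_r)\ \big|\ z'=x_1'=\dots=x_r',\text{ and }z'=0\text{ or }(x_1'',\dots,x_r'')\text{ satisfies }E\bigr\}.
\]

\noindent\textbf{Step 1 (Polymorphisms).}
If $f$ is a WNU polymorphism of $\Lambda$ of arity $k$, then the map $(a_1,\dots,a_k)\mapsto f((a_1,0),\dots,(a_k,0))'$ is a WNU polymorphism of $x+y=z$ and $x=1$ over $\zZ_q$. Hence $\gcd(k,m)=1$.

Conversely, let $k\ge3$ be coprime to $m$. Define $f(x_1,\dots,x_k)$ to have first coordinate $k^{-1}\sum_ix_i'$. If all the $x_i'$ are equal, let its second coordinate be $k^{-1}\sum_ix_i''$. Otherwise let it be $x_j''$, where $j$ is the least index such that $x_j'$ is a most frequent nonzero value among $x_1',\dots,x_k'$.

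This is a WNU operation. Indeed, consider a tuple with one entry $y$ and all other entries $x$. If $x'=y'$, the formula is symmetric. If $x'\ne y'$, the second coordinate is $x''$ when $x'\ne0$, and $y''$ when $x'=0$.

Clearly $f$ preserves the first two relations. Now apply $f$ to $k$ tuples of $R_E$. The first coordinates are the same in all positions, so the same case of the definition, and the same index $j$, is used in every position. Suppose that the first coordinate of the result is nonzero. In the first case, all $k$ tuples satisfy $E$ in their second coordinates, and so does their average. In the second case, the $j$-th tuple satisfies $E$. Thus $f$ preserves $R_E$. We conclude that $\Miss(\Lambda)=M$. In particular, $\CSP(\Lambda)$ is tractable.

\medskip
\noindent\textbf{Step 2 (Gap instances).}
Let $n\ge\delta$. Take a variable $z_J$ for each nonempty $J\subseteq[n]$, with the constraints $z_{[n]}'=1$ and $z_J'+z_K'=z_{J\cup K}'$ for disjoint $J,K$. For each $J$ of size $\delta$, add a copy $x^J$ of every variable $x$ of $L$. For each such $J$ and each equation $E$ of $L$, in the variables $x_1,\dots,x_r$, add the constraint $R_E(z_J,x_1^J,\dots,x_r^J)$.

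Suppose that this instance has a solution. Since $L$ is unsatisfiable, $z_J'=0$ for all $J$ of size $\delta$. For $n=\delta$ this contradicts $z_{[n]}'=1$. For $n>\delta$, comparing two such sets that differ in one element shows that all the $z_{\{j\}}'$ have a common value $a$. Then $\delta a=0$ and $na=1$, so $\delta=0$ in $\zZ_q$. This is false, as $q>\delta$.

Finally, let $\zC^J\subseteq\zC^n$ be the coordinate subspace indexed by $J$. Let $z_J$ take the value $(1,0)$ on $\zC^J$ and $(0,0)$ on its orthogonal complement. For $|J|=\delta$, choose a satisfying assignment $P$ for $L$ on $\zC^J$. Let $x^J$ take the value $(1,a)$ on the range of $P_x^a$, and $(0,0)$ on the complement of $\zC^J$. The constraints on the $z_J$ hold on each standard basis vector. The constraints $R_E$ hold on $\zC^J$ and on its complement. So $n\in\Gap(\Lambda)$. By Theorem~\ref{thm:main}\,(2), no dimension below $\delta$ belongs to $\Gap(\Lambda)$.\qed

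\section{Gaps of the third kind}\label{sec:third}

For an instance $\cP=(V,D,\cC)$, let $\Gamma_\cP$ be the language on $V\times D$ that has, for each constraint $c=\langle(v_1,\dots,v_r),R\rangle$, the relation
\[
R_c=\{((v_1,a_1),\dots,(v_r,a_r))\mid(a_1,\dots,a_r)\in R\}.
\]
Replacing the relation of each constraint $c$ with $R_c$ turns $\cP$ into an instance of $\CSP(\Gamma_\cP)$. The two instances are satisfiable on the same Hilbert spaces, as one sees by relabelling the values. So $\Gamma_\cP$ inherits every gap of $\cP$.

\begin{lemma}\label{lem:sorted}
If $\cP$ is satisfiable on $\cH$, then every instance of $\CSP(\Gamma_\cP)$ that is satisfiable on some Hilbert space is satisfiable on $\cH$. In particular, if $\cH$ is finite-dimensional, then $\Gamma_\cP$ has no gap of the third kind.
\end{lemma}

\begin{proof}
Let $Q$ be a satisfying operator assignment for an instance of $\CSP(\Gamma_\cP)$. Suppose that a variable $y$ occurs in position $i$ of a constraint with relation $R_c$, and let $v$ be the variable in position $i$ of $c$. By~\eqref{eq:marginal}, the projections of $y$ vanish outside $\{v\}\times D$. They sum to $I\neq0$, so $v=v(y)$ is the same for all occurrences of $y$. Now take a satisfying assignment $P$ for $\cP$ on $\cH$, and give the value $(v(y),a)$ of $y$ the projection $P_{v(y)}^a$. A constraint with relation $R_c$ receives the operators of the scope of $c$, so it is satisfied.
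\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:third}]
(1) Let $\cP$ be the instance of Theorem~\ref{thm:ks} for $n=3$. By Lemma~\ref{lem:sorted}, $\Gamma_\cP$ has no gap of the third kind. To prove that $\CSP(\Gamma_\cP)$ is NP-hard, suppose that it has a WNU polymorphism $f$ of arity $k$. For a variable $v$ and $J\subseteq[k]$, apply $f$ to the tuple with $(v,1)$ in the positions in $J$ and $(v,0)$ elsewhere. Let $f_v(J)\in\{0,1\}$ be the second coordinate of the result, and put $\nu_v(J)=f_v(J)-f_v(\emptyset)$.

For a constraint on $(v_1,v_2,v_3)$ and any partition $(J_1,J_2,J_3)$ of $[k]$, with empty parts allowed, we have
\[
f_{v_1}(J_1)+f_{v_2}(J_2)+f_{v_3}(J_3)=1.
\]
Keeping $J_3$ fixed gives $\nu_{v_1}(J_1)+\nu_{v_2}(J_2)=\nu_{v_1}(J_1\cup J_2)$ for all disjoint $J_1,J_2$. Hence $\nu_{v_1}=\nu_{v_2}$, and this function is additive. The WNU identities give $\nu_{v_1}([k])=k\,\nu_{v_1}(\{1\})$. The left side is in $\{-1,0,1\}$ and $k\ge3$, so $\nu_{v_1}$ vanishes on singletons and hence everywhere. The partition $([k],\emptyset,\emptyset)$ now shows that $v\mapsto f_v(\emptyset)$ satisfies the constraint. This yields a solution of $\cP$, a contradiction.

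For the tractable example, let $\cP$ be the magic square~\cite{Mer90,Per90}, an unsatisfiable system over $\zZ_2$ that is satisfiable on $\zC^4$. Again $\Gamma_\cP$ has no gap of the third kind. For odd $k$, map $((v,a_1),\dots,(v,a_k))$ to $(v,\sum_ia_i)$, and map all other $k$-tuples to one fixed element. This is a symmetric polymorphism, so $\CSP(\Gamma_\cP)$ is tractable and $\Miss(\Gamma_\cP)$ contains no odd number. Since $4\in\Gap(\Gamma_\cP)$, Theorem~\ref{thm:main} gives $4\in\Miss(\Gamma_\cP)$. By Theorem~\ref{thm:nownu}, the language simulates linear equations over $\zZ_2$.

(2) We use two results of Slofstra, in their formulation for operator assignments (see~\cite{CM14}). There is a system $L_\infty$ of linear equations over $\zZ_2$ with a gap of the third kind~\cite{Slo20}. It is undecidable whether a system $L$ of linear equations over $\zZ_2$ is satisfiable on some finite-dimensional space~\cite{Slo19}.

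Given $L$, take $L$ and $L_\infty$ on disjoint sets of variables, each of which occurs in some equation, and add a new variable $z$. Replace each equation $E$ of $L$ with the constraint ``$z=1$ or $E$'', and each equation $E$ of $L_\infty$ with ``$z=0$ or $E$''. Call the resulting Boolean instance $\cP$. A satisfying assignment for either system extends to one for $\cP$ on the same space, by giving scalar values to the other variables. Conversely, in a satisfying assignment for $\cP$ the projections of $z$ commute with all others. Restricting to a nonzero eigenspace of $z$ gives a satisfying assignment for $L$ or for $L_\infty$.

So $\cP$ is always satisfiable on some Hilbert space, and it is satisfiable in finite dimension if and only if $L$ is. If $L$ is satisfiable in finite dimension, then $\Gamma_\cP$ has no gap of the third kind by Lemma~\ref{lem:sorted}. If it is not, then $\cP$ has such a gap, and so does $\Gamma_\cP$. Since $\Gamma_\cP$ is computable from $L$, the result follows.
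\end{proof}

\end{document}
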